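\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PPAD}{\textbf{PPAD}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\ind}{\mathbf{1}}

\title{On the Optimal Inapproximability of Markov Perfect Equilibrium\\ in General-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing an approximate Markov Perfect Equilibrium (MPE) of a discounted general-sum Stochastic Game (SG) is known to be \PPAD-complete when the error is small. With values normalized to $[0,1]$, every strategy profile is a $1$-approximate MPE. We prove that this trivial guarantee is optimal. For every constant $\epsilon<1$ there are a constant number of agents and a constant discount factor for which computing an $\epsilon$-approximate MPE is \PPAD-complete, even in turn-based games with two actions. The reduction uses stationarity to extract a reliable vote from an almost unconstrained agent, and hides past votes among random decoys. For two agents we prove \PPAD-completeness at every fixed discount factor $\gamma\in(0,1)$, with error $\gamma(1-\gamma)/10$ for $\gamma\le 1/2$ and $1/40$ for $\gamma\ge 1/2$. This is optimal up to a constant factor, and at $\gamma=1/2$ it is more than forty times the previous bound.
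\end{abstract}

\section{Introduction}

Stochastic Games (SGs) go back to Shapley~\cite{shapley}. They describe agents whose actions determine both their current rewards and the state in which they meet next. Fink~\cite{fink} and Takahashi~\cite{takahashi} showed that every finite discounted SG has a profile of stationary strategies from which no agent wishes to deviate, whatever the starting state. Such a profile is a \textsl{Markov perfect equilibrium} (MPE)~\cite{maskin}. It is a standard model of dynamic competition in economics and a standard target in multi-agent reinforcement learning (MARL)~\cite{littman}.

Deng, Li, Mguni, Wang and Yang~\cite{deng} proved that computing an approximate MPE is \PPAD-complete when the accuracy is part of the input. Their hardness result is inherited from normal-form games~\cite{dgp,cdt} and concerns errors that vanish as the game grows. It leaves room for efficient algorithms of fixed accuracy. To discuss these, we scale all values to $[0,1]$ and allow every agent to gain at most $\epsilon$ by deviating, from every state.

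Later work ruled out small constant errors. Jin, Muthukumar and Sidford~\cite{jms} did so for turn-based games with polynomially many agents. Daskalakis, Golowich and Zhang~\cite{dgz} did so for turn-based games with two agents, discount factor $1/2$ and an unspecified $\epsilon>0$. In the latter setting, Hansen and Nie~\cite{hn} obtained hardness for all $\epsilon<(3-2\sqrt2)/288$, which is just under $6\cdot10^{-4}$. Farina, Kontogiannis, Panageas and Pollatos~\cite{farina} proved hardness at a small constant error when a single agent controls all transitions, even for coarse correlated equilibria.

Large errors have been studied in one-shot games. In two-action graphical games the threshold for \PPAD-hardness is exactly $1/2$, as shown by Deligkas, Fearnley, Hollender and Melissourgos~\cite{pure}. Recently Deng, Li, Wang and Zhang~\cite{dlwz} proved a quasi-polynomial lower bound for every $\epsilon<1$ in normal-form games with constantly many players, assuming the exponential time hypothesis for \PPAD. That bound applies to SGs with one state. It needs large action sets, and the games involved can be solved in quasi-polynomial time~\cite{lmm}, so they are not expected to be \PPAD-hard. These results leave open where the \PPAD-hardness of MPE ends.

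\begin{tcolorbox}[title=The question studied in this paper:]
\centering
\emph{Is there any constant $\epsilon<1$ at which computing an $\epsilon$-approximate MPE stops being \PPAD-hard?}
\end{tcolorbox}

We show that there is none (Theorem~\ref{thm:main}). Hardness holds in turn-based games with two actions, so each state is trivial in isolation. The number of agents and the discount factor are constants depending only on $\epsilon$. For two agents we determine the threshold up to a constant factor at every discount factor (Theorem~\ref{thm:two}). In particular, the bound of~\cite{hn} rises to $1/40$ in the same class of games.

\subsection{Intuitions and a Sketch of Our Main Ideas}

We reduce from {\sc Pure-Circuit}~\cite{pure}. Write $\epsilon=1-\delta$. An agent who could earn $1$ is now obliged to earn only $\delta$. If she is asked to announce a bit, she may toss a fair coin and reveal nothing. The proof gets around this in three steps.

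\textbf{i)} An agent votes by steering a token to one end of a long corridor, and at each step she abstains with a small probability. The equilibrium condition holds in every state, including the state next to the wrong end. So her strategy must be able to carry the token from there to the correct end. A stationary strategy cannot move quickly in both directions (Lemma~\ref{lem:corridor}). Hence she may abstain most of the time, but her correct votes far outnumber her wrong ones.

\textbf{ii)} We count the votes of many agents and compare the count with a threshold. Replication and concentration are familiar from one-shot games~\cite{cct,pure}. In an SG, however, earlier votes must be stored in the state, where later voters can see them and correlate with them. We hide the true history in a tree of random histories, so that the votes are nearly independent (Lemma~\ref{lem:hide}). This use of decoys is in the spirit of the dummy questions of Feige and Kilian~\cite{fk}.

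\textbf{iii)} Each node of the circuit has a panel of voters, who are paid according to the count at one of its inputs. A single play can inspect only one input, so a second panel votes on which one. The average votes then satisfy all gates (Lemma~\ref{lem:gates}).

\section{Stochastic Games}

\begin{definition}[Stochastic Game]
A Stochastic Game $\langle n,\bbS,\bbA,P,r,\gamma\rangle$ has $n$ agents, a finite state set $\bbS$, a finite joint action set $\bbA=\bbA^1\times\cdots\times\bbA^n$, transition probabilities $P(s'|s,a)$, rewards $r^i(s,a)\in[0,1]$, and a discount factor $\gamma\in[0,1)$. It is \emph{turn-based} if each state has a \emph{controller}, an agent whose action alone determines the rewards and the transition there.
\end{definition}

A strategy of agent $i$ is a map $\pi^i:\bbS\to\Delta(\bbA^i)$. We write $\pi=(\pi^i,\pi^{-i})$ for a strategy profile.

\begin{definition}[Value Function]
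The value and the best-response value of agent $i$ at state $s$ are
$$V^{i,\pi}(s)=(1-\gamma)\,\bbE_\pi\Big[\sum_{t\ge0}\gamma^t r^i(s_t,a_t)\,\Big|\,s_0=s\Big],\qquad U^{i,\pi}(s)=\max_{\tilde\pi^i}V^{i,(\tilde\pi^i,\pi^{-i})}(s).$$
\end{definition}

Thus $0\le V^{i,\pi}\le U^{i,\pi}\le1$. With $\pi^{-i}$ fixed, agent $i$ faces a Markov decision process, so the Bellman optimality equation holds~\cite{puterman}:
\begin{equation}\label{eq:bellman}
U^{i,\pi}(s)=\max_{a^i}Q^{i,\pi}(s,a^i),\qquad
Q^{i,\pi}(s,a^i)=\mathop{\bbE}_{a^{-i}\sim\pi^{-i}(s)}\Big[(1-\gamma)r^i(s,a)+\gamma\sum_{s'}P(s'|s,a)U^{i,\pi}(s')\Big].
\end{equation}

\begin{definition}[$\epsilon$-approximate MPE]
A profile $\pi$ is an $\epsilon$-approximate MPE if $U^{i,\pi}(s)-V^{i,\pi}(s)\le\epsilon$ for every agent $i$ and every state $s$.
\end{definition}

This is the normalization of~\cite{hn}. In the notation of~\cite{deng}, where values are not scaled and rewards are at most $R_{\max}$, our error $\epsilon$ corresponds to $\epsilon R_{\max}/(1-\gamma)$. Every profile is a $1$-approximate MPE.

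\section{The Class \PPAD{} and the $\epsilon$-{\sc Markov-Perfect Equilibrium} Problem}

The class \PPAD{} consists of the total search problems that reduce to {\sc End of the Line}~\cite{papadimitriou}. We use it through the following problem, which is \PPAD-complete~\cite[Theorem~2.1]{pure}.

\begin{definition}[{\sc Pure-Circuit}~\cite{pure}]
An instance is a set $\cV$ of nodes and a set of gates, each on three distinct nodes. Every node is an output of exactly one gate. A solution is a map $\chi:\cV\to\{0,1,\bot\}$ that satisfies all gates, as follows.
\begin{itemize}
\item A \textsf{NOR} gate has inputs $u_0,u_1$ and output $v$. If $\chi(u_0)=\chi(u_1)=0$, then $\chi(v)=1$. If $\chi(u_0)=1$ or $\chi(u_1)=1$, then $\chi(v)=0$.
\item A \textsf{PURIFY} gate has input $u$ and outputs $v,v'$. At least one of $\chi(v),\chi(v')$ lies in $\{0,1\}$. If $\chi(u)\in\{0,1\}$, then $\chi(v)=\chi(v')=\chi(u)$.
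\end{itemize}
\end{definition}

\begin{definition}[$\epsilon$-{\sc Markov-Perfect Equilibrium}]
For a fixed rational $\epsilon>0$, the input is a Stochastic Game given by explicit tables of rational numbers. The output is an $\epsilon$-approximate MPE with rational probabilities.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
For every rational $\epsilon\in(0,1)$ there are an integer $n$ and a number $\gamma_0<1$ with the following property. For every fixed rational $\gamma\in[\gamma_0,1)$, $\epsilon$-{\sc Markov-Perfect Equilibrium} is \PPAD-complete in turn-based games with $n$ agents, two actions per agent, rewards in $\{0,1\}$ and discount factor $\gamma$. With $K=\lceil100/(1-\epsilon)\rceil$, one can take $\gamma_0=1-K^{-9}$ and $n=K^{18(K^5+1)}$.
\end{theorem}

\begin{theorem}[Two Agents]\label{thm:two}
Fix a rational $\gamma\in(0,1)$ and let $\beta=\min\{\gamma,1/2\}$. For every rational $0<\epsilon\le\beta(1-\beta)/10$, $\epsilon$-{\sc Markov-Perfect Equilibrium} is \PPAD-complete in turn-based games with two agents, two actions per agent and discount factor $\gamma$. If $\gamma\le1/2$, the agents may be required to alternate strictly.
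\end{theorem}

In a turn-based game only the controller's marginal matters. Both hardness results therefore also hold for stationary perfect Markov coarse correlated equilibria, as in~\cite{dgz}. Membership in \PPAD{} is known, so we only have to prove hardness.

\begin{lemma}[\cite{deng}; see also~\cite{jms}]
Given a Stochastic Game and an integer $L\ge1$, computing a $1/L$-approximate MPE is in \PPAD.
\end{lemma}

The following simple observation shows how much room is left in the two theorems.

\begin{lemma}\label{lem:myopic}
In a turn-based game, a $\gamma$-approximate MPE can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let every controller maximize her own immediate reward. No deviation increases the deviator's reward at time $0$, and all later rewards have total weight $\gamma$.
\end{proof}

So, unless \PPAD{} is solvable in polynomial time, Theorem~\ref{thm:main} needs a horizon $1/(1-\gamma)$ of at least $1/(1-\epsilon)$. The horizon we use is polynomial in this quantity. Also, $\beta(1-\beta)/10\ge\gamma/40$, so Theorem~\ref{thm:two} is tight up to a factor of $40$ for every $\gamma$.

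\section{On the Reliability of a Single Vote}\label{sec:corridor}

\begin{definition}[Corridor]
Let $m\ge2$ and $\eta\in(0,1)$. A token stands at a position $k\in\{1,\dots,2m-1\}$, and an agent chooses an action $a\in\{-1,+1\}$. With probability $\eta$ the process ends with outcome $\ast$, an \emph{abstention}. Otherwise the token moves to $k+a$. The process ends with outcome $0$ if the token reaches position $0$, and with outcome $1$ if it reaches position $2m$. If it has not ended, the step is repeated.
\end{definition}

A stationary strategy chooses $+1$ at position $k$ with some probability $p_k$. Let $h_k(o)$ be the resulting probability of outcome $o$ when the token starts at $k$.

If $m\eta$ is small, the agent can obtain either vote from any position with probability close to $1$. If $m^2\eta$ is large, she cannot keep both votes within reach. The next lemma makes this precise. It is a version, for walks with killing, of the fact that a round trip along a path of length $m$ takes expected time at least $m^2$~\cite{commute}. The proof is in Appendix~\ref{app:corridor}.

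\begin{lemma}\label{lem:corridor}
Every stationary strategy satisfies
$$\min\{h_1(1),\,h_m(0)\}\le\frac{2}{\eta m^2}\qquad\text{and}\qquad\min\{h_{2m-1}(0),\,h_m(1)\}\le\frac{2}{\eta m^2}.$$
\end{lemma}

\section{\PPAD{} Hardness for Every $\epsilon<1$}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We build the game, show that approximate equilibria vote correctly on average, and read off a solution of the circuit.

\subsection{Constructing the Stochastic Game}

\textbf{The Choice of Parameters.} Let $K=\lceil100/(1-\epsilon)\rceil\ge100$, and put
$$\kappa=K^{-1},\qquad m=K^3,\qquad\eta=K^{-4},\qquad H=K^5,\qquad D=K^{18},\qquad n=D^{H+1}.$$
Then $\epsilon\le1-100\kappa$, and we assume $1-\gamma\le K^{-9}$. All these numbers are independent of the circuit.

\textbf{The Sites.} Fix an instance of {\sc Pure-Circuit}. The output of a \textsf{NOR} gate has \emph{kind} \textsf{nor}. The two outputs of a \textsf{PURIFY} gate have kinds \textsf{low} and \textsf{high}. Let $u_0(v),u_1(v)$ be the inputs of the gate with output $v$. For a \textsf{PURIFY} gate, both denote its single input.

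A \emph{site} is a pair $x=(v,t)\in\cV\times[2m]$. It is a \emph{voting site} if $t\le m$ and a \emph{selecting site} if $t>m$. Play proceeds in rounds. Each round takes place at a site and has an outcome $o\in\{0,1,\ast\}$. The site of the following round is
$$\nxt((v,t),o)=\begin{cases}
(v,t+1)&\text{if }t\le m,\text{ or if }m<t<2m\text{ and }o=\ast,\\
(u_o(v),1)&\text{if }t>m\text{ and }o\in\{0,1\},\\
(u_0(v),1)&\text{if }t=2m\text{ and }o=\ast.
\end{cases}$$
So all $m$ voting sites of $v$ are visited in order. Then the first selector who does not abstain decides which input is visited next.

\textbf{The Payoff of a Round.} The \emph{record} of a round is $\sigma(x,o)=(\text{kind of }v,\,t,\,o)$. Records lie in an alphabet $\Sigma$ of size $18m$. We define $\varphi:\Sigma^{3m+1}\to\{0,1\}$, which scores a round using its own record $\sigma_0$ and the next $3m$ records.

Let $\ell\in[2m]$ be the least index such that $\sigma_\ell$ has second coordinate $1$. Let $N$ be the number of records with outcome $1$ among $\sigma_\ell,\dots,\sigma_{\ell+m-1}$. Along a play, $\ell$ always exists, and $N$ counts the votes for $1$ at the input visited next. If $\ell$ does not exist, set $\varphi=0$. Otherwise, writing $o$ for the outcome in $\sigma_0$, set $\varphi=1$ exactly in the following cases:
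\begin{center}
\begin{tabular}{ll}
site of $\sigma_0$ & condition\\\hline
voting, kind \textsf{low} & $o=\ind[N\ge20\kappa m]$\\
voting, kind \textsf{high} & $o=\ind[N\ge40\kappa m]$\\
voting, kind \textsf{nor} & $o=\ind[N<20\kappa m]$\\
selecting & $o\ne\ast$ and $N\ge40\kappa m$
\end{tabular}
\end{center}
In particular, an abstention always scores $0$.

\textbf{The Tables.} Let $\cT_0$ be a single point and $\cT_{k+1}=(\cT_k\times[n]\times\Sigma)^D$. A \emph{table} is an element of $\cT=\cT_H$. We view it as a complete ordered $D$-ary tree of depth $H$ in which every vertex except the root carries an agent's name and a record. There are at most $2D^H$ such vertices. Let $T^-\in\cT_{H-1}$ be the table $T$ with its deepest level removed.

For $j\in[n]$ and $\sigma\in\Sigma$, let $T\oplus(j,\sigma)$ be the following random table. One of its $D$ components, chosen uniformly, equals $(T^-,j,\sigma)$. The other components are independent and uniform. Under repeated updates the vertex $(j,\sigma)$ moves down one level at a time, and its path to the root lists the later rounds in order.

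\textbf{The States and Transitions.} For each site $x$, table $T$ and agent $j$ there is a corridor with parameters $m,\eta$. Its states are $(x,T,j,k)$ for $k\in[2m-1]$, and agent $j$ controls them. There is also an absorbing state $s_T$ for each table $T$. A round is one run of a corridor. When corridor $(x,T,j)$ ends with outcome $o$, the same transition does the following.
\begin{enumerate}
\item Draw $T'\sim T\oplus(j,\sigma(x,o))$.
\item With probability $\eta$, \emph{stop}, that is, move to $s_{T'}$.
\item Otherwise draw $j'\in[n]$ uniformly and move to $(\nxt(x,o),T',j',m)$.
\end{enumerate}

\textbf{The Rewards.} All rewards in corridor states are $0$. At $s_T$, suppose that the name $j$ occurs exactly once in $T$, at depth at least $3m+1$. Then agent $j$ receives, at every step, the value of $\varphi$ on the first $3m+1$ records of the path from that vertex toward the root. In all other cases she receives $0$.

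The game has $O(|\cV|)$ states and $2^n=O(1)$ joint actions. Its tables can be written down in polynomial time.

\subsection{The Approximation Guarantee}

Fix a strategy profile $\pi$. Let $\mu_{x,T,j}$ be the law of the outcome of corridor $(x,T,j)$, started at position $m$. Define
$$\bar\mu_x=\mathop{\bbE}_{T,j}\mu_{x,T,j}.$$
Here and below, expectations over $T$ and $j$ are with respect to independent uniform choices. The laws $\bar\mu_x$ can be computed from $\pi$ in polynomial time by solving linear systems.

The \emph{averaged chain} is the Markov chain on sites that, at $x$, draws $o\sim\bar\mu_x$, emits the record $\sigma(x,o)$ and moves to $\nxt(x,o)$. We compare two quantities.
\begin{itemize}
\item $q(x,o)$ is the expectation of $\varphi(\sigma(x,o),\sigma_1,\dots,\sigma_{3m})$, where $\sigma_1,\sigma_2,\dots$ are emitted by the averaged chain started at $\nxt(x,o)$.
\item $W(x,T,j,o)$ is the expectation of $V^{j,\pi}$ at the state reached when corridor $(x,T,j)$ ends with outcome $o$.
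\end{itemize}
The next lemma says that the decoys work, whether or not $\pi$ is an equilibrium. Its proof is in Appendix~\ref{app:hide}.

\begin{lemma}\label{lem:hide}
For every profile $\pi$ and every site $x$, all but a $\kappa^2$ fraction of the pairs $(T,j)$ satisfy
$$|W(x,T,j,o)-q(x,o)|\le7\kappa\qquad\text{for all }o\in\{0,1,\ast\}.$$
\end{lemma}

Call $b\in\{0,1\}$ \emph{correct} at $x$ if $q(x,b)\ge1-2\kappa$ and $q(x,o)\le2\kappa$ for both outcomes $o\ne b$.

\begin{lemma}\label{lem:force}
If $\pi$ is an $\epsilon$-approximate MPE and $b$ is correct at $x$, then $\bar\mu_x(b)\ge50\kappa$ and $\bar\mu_x(1-b)\le3\kappa^2$.
\end{lemma}
\begin{proof}
Take a pair $(T,j)$ that satisfies the conclusion of Lemma~\ref{lem:hide}, and abbreviate $W(o)=W(x,T,j,o)$. Then $W(b)\ge1-9\kappa$, and $W(o)\le9\kappa$ for $o\ne b$. Let $s=(x,T,j,k)$ for any position $k$, and let $h_k$ refer to this corridor under $\pi$.

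Apply \eqref{eq:bellman} at most $2m$ times, always with the action that moves toward outcome $b$. Since $U^{j,\pi}\ge V^{j,\pi}\ge0$ and $2m(\eta+1-\gamma)\le4\kappa$, we get
$$U^{j,\pi}(s)\ge\big(\gamma(1-\eta)\big)^{2m}W(b)\ge(1-4\kappa)(1-9\kappa)\ge1-13\kappa.$$
No reward is paid during a round, so
$$V^{j,\pi}(s)\le\sum_o h_k(o)W(o)\le h_k(b)+9\kappa.$$
The difference $U^{j,\pi}(s)-V^{j,\pi}(s)$ is at most $1-100\kappa$. Hence $h_k(b)\ge78\kappa$ for \emph{every} $k$, including $k=1$ and $k=2m-1$. Since $2/(\eta m^2)=2\kappa^2<78\kappa$, Lemma~\ref{lem:corridor} gives $h_m(1-b)\le2\kappa^2$.

Averaging over all pairs gives $\bar\mu_x(b)\ge78\kappa(1-\kappa^2)\ge50\kappa$ and $\bar\mu_x(1-b)\le2\kappa^2+\kappa^2$.
\end{proof}

\subsection{Recovering a Solution of {\sc Pure-Circuit}}

For each node $v$, define
$$z_v=\frac1m\sum_{t=1}^m\bar\mu_{(v,t)}(1),\qquad
\chi(v)=\begin{cases}1&\text{if }z_v\ge50\kappa,\\0&\text{if }z_v\le10\kappa,\\\bot&\text{otherwise.}\end{cases}$$
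The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:gates}
If $\pi$ is an $\epsilon$-approximate MPE, then $\chi$ satisfies all gates.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:force}, if $b$ is correct at all voting sites of $v$, then $\chi(v)=b$.

In the averaged chain, the outcome at a voting site does not affect what happens afterwards. Given that the input visited next is $u$, the count $N$ is a sum of $m$ independent Bernoulli variables with total mean $z_um$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\big[\,|N-z_um|\ge10\kappa m\ \big|\ u\,\big]\le\frac{1}{400\kappa^2m}\le\kappa.
\end{equation}

\textbf{\textsf{PURIFY} gates.} Let $u$ be the input, $v$ the \textsf{low} output and $v'$ the \textsf{high} output. By \eqref{eq:cheb}, each of the following hypotheses makes the stated bit correct at all voting sites of the stated node. Hence
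\begin{align*}
z_u\le10\kappa&\Longrightarrow\chi(v)=0,& z_u\ge30\kappa&\Longrightarrow\chi(v)=1,\\
z_u\le30\kappa&\Longrightarrow\chi(v')=0,& z_u\ge50\kappa&\Longrightarrow\chi(v')=1.
\end{align*}
If $\chi(u)\in\{0,1\}$, both outputs copy it. In every case $z_u\ge30\kappa$ or $z_u\le30\kappa$, so some output lies in $\{0,1\}$.

\textbf{\textsf{NOR} gates.} Let $u_0,u_1$ be the inputs and $v$ the output. If $\chi(u_0)=\chi(u_1)=0$, then $N<20\kappa m$ with probability at least $1-\kappa$, whichever input is selected. So $\chi(v)=1$.

Now suppose that $\chi(u_b)=1$. To get $\chi(v)=0$, it suffices to show that $\Pr[N<20\kappa m]\le2\kappa$ for the chain started at a voting site of $v$.

\textbf{Case 1:} $z_{u_{1-b}}\ge30\kappa$. The bound follows from \eqref{eq:cheb}, whichever input is selected.

\textbf{Case 2:} $z_{u_{1-b}}<30\kappa$. At every selecting site $x$ of $v$, inequality \eqref{eq:cheb} gives $q(x,b)\ge1-\kappa$ and $q(x,1-b)\le\kappa$. Also $q(x,\ast)=0$. So $b$ is correct at $x$, and Lemma~\ref{lem:force} applies. The probability that the chain leaves the sites of $v$ other than by a vote for $b$ is therefore at most
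$$\sum_{\ell\ge0}(1-50\kappa)^\ell\cdot3\kappa^2+(1-50\kappa)^m\le\frac{3\kappa}{50}+\frac{1}{50\kappa m}\le\kappa.$$
Together with \eqref{eq:cheb} for $u_b$, this gives the bound.
\end{proof}

\section{\PPAD{} Hardness with Two Agents}

In this section we prove Theorem~\ref{thm:two}. As in~\cite{dgz,hn}, one agent's choice is passed to the other as a reward, and actions lead to the states of a gate's inputs. In those reductions, rewards further in the future act as noise. We remove the noise exactly by using every state in two copies. Assume first that $\gamma\le1/2$.

\textbf{The Units.} Each node $v$ of the circuit becomes ten \emph{units} $(v,1),\dots,(v,10)$. Agent $1$ owns the odd units and agent $2$ the even ones. Each unit $w$ has an offset $c_w$ and weights $\lambda_{ww'}$, given by the following table. All other weights are $0$.
\begin{center}
\begin{tabular}{llr}
unit $w$ & weights & $c_w$\\\hline
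$(v,1)$, $v$ of kind \textsf{nor} & $-1/2$ on each of $(u_0(v),10)$, $(u_1(v),10)$ & $-0.43$\\
$(v,1)$, $v$ of kind \textsf{low} & $1$ on $(u_0(v),10)$ & $0.36$\\
$(v,1)$, $v$ of kind \textsf{high} & $1$ on $(u_0(v),10)$ & $-0.36$\\
$(v,k)$, $k\ge2$ & $1$ on $(v,k-1)$ & $0$
\end{tabular}
\end{center}
Note that $\sum_{w'}|\lambda_{ww'}|=1$ and that all weight lies on units of the other agent.

\textbf{The States, Rewards and Transitions.} Each unit $w$ has two states $w^b$, for $b\in\{+1,-1\}$, both controlled by its owner. If she plays $a\in\{+1,-1\}$ at $w^b$, she receives $(1+\gamma c_wa)/2$ and the other agent receives $(1+ab)/2$. With probability $|\lambda_{ww'}|$, play moves to the state of $w'$ with sign $a\cdot\operatorname{sgn}\lambda_{ww'}$. The agents alternate strictly.

Given $\pi$, let $\bar a(s)$ be the expected action at state $s$, and put
$$y_w=\frac{\bar a(w^{+1})+\bar a(w^{-1})}{2}\in[-1,1],\qquad\Delta_w=c_w+\sum_{w'}\lambda_{ww'}y_{w'},\qquad g(t)=1-\frac1{5t}\quad(t>0).$$

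\begin{lemma}\label{lem:twin}
Let $\pi$ be a $\gamma(1-\gamma)/10$-approximate MPE. If $\Delta_w>0$, then $y_w\ge g(\Delta_w)$. If $\Delta_w<0$, then $y_w\le-g(-\Delta_w)$.
\end{lemma}
\begin{proof}
Let $i$ own $w$, and write $U,V,Q$ for $U^{i,\pi},V^{i,\pi},Q^{i,\pi}$. The two states of a unit owned by $i$ offer her the same rewards and transitions. By \eqref{eq:bellman}, $U$ takes the same value on both.

Now let $w'$ be a unit of the other agent. From its states, play moves to a unit owned by $i$, and the law of that unit depends on neither the sign nor the action. Hence, for some number $C_{w'}$ that does not depend on $b$,
$$U(w'^{\,b})=(1-\gamma)\frac{1+b\,\bar a(w'^{\,b})}{2}+\gamma C_{w'}.$$
So $U(w'^{\,+1})-U(w'^{\,-1})=(1-\gamma)y_{w'}$. At either state $s$ of $w$ we obtain
$$Q(s,+1)-Q(s,-1)=(1-\gamma)\gamma c_w+\gamma\sum_{w'}\lambda_{ww'}(1-\gamma)y_{w'}=\gamma(1-\gamma)\Delta_w.$$
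Suppose that $\Delta_w>0$. Since $V\le U$, we have $V(s)\le\sum_a\pi^i(s,a)Q(s,a)$, and therefore
$$\frac{\gamma(1-\gamma)}{10}\ge U(s)-V(s)\ge\pi^i(s,-1)\,\gamma(1-\gamma)\Delta_w.$$
Thus $\bar a(s)=1-2\pi^i(s,-1)\ge g(\Delta_w)$ at both states of $w$. The case $\Delta_w<0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $Y_v=y_{(v,10)}$. Set $\chi(v)=1$ if $Y_v\ge0.72$, set $\chi(v)=0$ if $Y_v\le-0.72$, and set $\chi(v)=\bot$ otherwise. The function $g$ is increasing, and its first ten iterates from $0.29$ are
$$\tfrac{9}{29},\ \tfrac{16}{45},\ \tfrac{7}{16},\ \tfrac{19}{35},\ \tfrac{12}{19},\ \tfrac{41}{60},\ \tfrac{29}{41},\ \tfrac{104}{145},\ \tfrac{75}{104},\ \tfrac{271}{375}>0.72.$$
By Lemma~\ref{lem:twin}, $\Delta_{(v,1)}\ge0.29$ implies $\chi(v)=1$, and $\Delta_{(v,1)}\le-0.29$ implies $\chi(v)=0$.

For a \textsf{NOR} gate, $\Delta_{(v,1)}=-0.43-(Y_{u_0}+Y_{u_1})/2$. This is at least $0.29$ if both inputs are $0$. If some input is $1$, it is at most $-0.43-(0.72-1)/2=-0.29$.

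For a \textsf{PURIFY} gate with input $u$, the two outputs have $\Delta=Y_u+0.36$ and $\Delta=Y_u-0.36$. If $|Y_u|\ge0.72$, both outputs copy $\chi(u)$. In general, the \textsf{low} output is $1$ if $Y_u\ge0$, and the \textsf{high} output is $0$ if $Y_u\le0$. So $\chi$ satisfies all gates.

Finally, let $\gamma>1/2$. Start from the game for discount factor $1/2$ and keep its rewards. At each step, make the original transition with probability $1/(2\gamma)$. Otherwise move to an absorbing state that repeats the current pair of rewards forever. In the new $\gamma$-discounted game, the current reward has weight $(1-\gamma)+\gamma(1-\frac1{2\gamma})=\frac12$, and the original continuation has weight $\frac12$. So every profile has the same values as before at the original states, and hardness for $\epsilon\le1/40$ carries over.
\end{proof}

\section{Conclusion}

We have shown that computing an $\epsilon$-approximate MPE is \PPAD-complete for every constant $\epsilon<1$, already in turn-based games with two actions, constantly many agents and a constant discount factor. The range of $\epsilon$ cannot be extended. A general-purpose algorithm for stationary equilibria, in MARL or elsewhere, therefore cannot be expected to offer any nontrivial worst-case guarantee in polynomial time.

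The constants in Theorem~\ref{thm:main} are very large, and the number of agents grows as $\epsilon\to1$. Our proof needs this growth, because each agent can be forced to vote only with probability of order $1-\epsilon$. We have neither proved nor refuted that two agents, or any fixed number, suffice for all $\epsilon<1$. For two agents the threshold lies between the bounds of Theorem~\ref{thm:two} and Lemma~\ref{lem:myopic}, and its exact value remains open.

\appendix

\section{Detailed Proofs from Section~\ref{sec:corridor}}\label{app:corridor}

\subsection{Proof of Lemma~\ref{lem:corridor}}

\begin{proof}
By reflection it suffices to prove the first inequality. Write $A(k)=h_k(1)$ and $B(k)=h_k(0)$, with $A(0)=B(2m)=0$ and $A(2m)=B(0)=1$. To reach $2m$ from $k$, the token must first reach $k+1$. So $A$ is nondecreasing by the strong Markov property, and likewise $B$ is nonincreasing.

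Let $\nu=\min\{A(1),B(m)\}$, and assume $\nu>0$. Then $A(k),B(k)\ge\nu$ for $1\le k\le m$. For $0\le k\le m$ put
$$\alpha_k=A(k+1)-A(k)\ge0,\qquad\beta_k=B(k)-B(k+1)\ge0,\qquad d_k=\alpha_k+\beta_k.$$
For $1\le k\le m$ we have $A(k)=(1-\eta)\big(p_kA(k+1)+(1-p_k)A(k-1)\big)$, and the same equation holds for $B$. Rearranging gives
\begin{align*}
p_k\alpha_k-(1-p_k)\alpha_{k-1}&=\tfrac{\eta}{1-\eta}A(k)\ge\eta\nu,\\
(1-p_k)\beta_{k-1}-p_k\beta_k&=\tfrac{\eta}{1-\eta}B(k)\ge\eta\nu.
\end{align*}
In particular $\alpha_k>0$ and $\beta_{k-1}>0$, so $d_0,\dots,d_m$ are positive. Multiply the first line by $\beta_k$ and the second by $\alpha_k$, and add:
$$(1-p_k)(\alpha_k\beta_{k-1}-\alpha_{k-1}\beta_k)\ge\eta\nu d_k>0.$$
We may drop the factor $1-p_k\le1$. Dividing by $d_kd_{k-1}$ gives
$$\frac{\alpha_k}{d_k}-\frac{\alpha_{k-1}}{d_{k-1}}\ge\frac{\eta\nu}{d_{k-1}}.$$
Sum this over $k=1,\dots,m$. The left side telescopes to at most $1$. Moreover $\sum_{k=0}^{m-1}d_k=A(m)+1-B(m)\le2$. By the Cauchy--Schwarz inequality,
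$$1\ge\eta\nu\sum_{k=0}^{m-1}\frac1{d_k}\ge\frac{\eta\nu m^2}{2}.\qedhere$$
\end{proof}

\section{Detailed Proofs from Section~\ref{sec:main}}\label{app:hide}

Throughout this appendix, $\pi$ is an arbitrary profile and $\zeta=K^{-7}/4$.

\subsection{One Update of the Table}

\begin{lemma}\label{lem:sampler}
Let $f:\cT\to[0,1]$ have mean $\bar f$ under the uniform distribution. For every $\sigma\in\Sigma$,
$$\mathop{\bbE}_{T,j}\Big|\,\bbE\big[f(T\oplus(j,\sigma))\,\big|\,T,j\big]-\bar f\,\Big|\le\zeta.$$
\end{lemma}
\begin{proof}
Write a uniform table as $(e_1,\dots,e_D)$, where the $e_i$ are independent and uniform in $\cT_{H-1}\times[n]\times\Sigma$. Let $f_i(e)=\bbE[f\mid e_i=e]-\bar f$. The variables $f_i(e_i)$ are independent with mean zero, and $\bbE[(f-\bar f)f_i(e_i)]=\bbE f_i^2$. Expanding $\bbE\big(f-\bar f-\sum_if_i(e_i)\big)^2\ge0$ gives
$$\sum_{i=1}^D\bbE f_i^2\le\operatorname{Var}f\le\frac14.$$
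The expression inside the absolute value is $G(T^-,j,\sigma)$, where $G=\frac1D\sum_if_i$. By Jensen's inequality, $\bbE\,G(e)^2\le1/(4D)$ for uniform $e$. The pair $(T^-,j)$ is uniform, and fixing the last coordinate to be $\sigma$ multiplies this bound by at most $|\Sigma|=18K^3$. Since $K\ge100$,
$$\mathop{\bbE}_{T,j}|G(T^-,j,\sigma)|\le\sqrt{\frac{18K^3}{4K^{18}}}\le\zeta.\qedhere$$
\end{proof}

\subsection{Comparison with the Averaged Chain}

The \emph{unstopped play} is the play of $\pi$ with step 2 of the transition omitted. Let $\psi:\Sigma^\ell\to[0,1]$. Let $F_x^\psi(T)$ be the expectation of $\psi$ on the first $\ell$ records of the unstopped play started at $(x,T,j,m)$, with $j$ uniform. Let $\bar F_x^\psi$ be the corresponding expectation for the averaged chain started at $x$.

\begin{lemma}\label{lem:compare}
For all $\ell\ge0$, all $\psi:\Sigma^\ell\to[0,1]$ and all sites $x$, we have $\big|\bbE_TF_x^\psi(T)-\bar F_x^\psi\big|\le3\ell\zeta$.
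\end{lemma}
\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is trivial. For $\ell\ge1$ and each outcome $o$, put
$$x_o=\nxt(x,o),\qquad\psi_o=\psi(\sigma(x,o),\,\cdot\,),\qquad f_o=F_{x_o}^{\psi_o}.$$
Conditioning on the first round gives
$$\bbE_TF_x^\psi(T)=\sum_o\mathop{\bbE}_{T,j}\Big[\mu_{x,T,j}(o)\;\bbE\big[f_o(T\oplus(j,\sigma(x,o)))\,\big|\,T,j\big]\Big].$$
Replace each inner expectation by the uniform mean $\bar f_o$. Since $0\le\mu_{x,T,j}(o)\le1$, Lemma~\ref{lem:sampler} shows that each of the three terms changes by at most $\zeta$. The result is $\sum_o\bar\mu_x(o)\bar f_o$. By induction, this is within $3(\ell-1)\zeta$ of $\sum_o\bar\mu_x(o)\bar F_{x_o}^{\psi_o}=\bar F_x^\psi$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hide}}

\begin{proof}
Suppose that corridor $(x,T,j)$ ends with outcome $o$, and call this round $0$. Let $\sigma_0=\sigma(x,o)$, and let $\sigma_1,\sigma_2,\dots$ be the later records in the unstopped play. Define
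$$\Phi(x,T,j,o)=\bbE\,\varphi(\sigma_0,\dots,\sigma_{3m}).$$

\textbf{Comparing $\Phi$ with $q$.} Put $\psi=\varphi(\sigma_0,\cdot\,)$ and $x'=\nxt(x,o)$. Then $\Phi(x,T,j,o)$ is the expectation of $F_{x'}^\psi(T\oplus(j,\sigma_0))$, while $q(x,o)=\bar F_{x'}^\psi$. Lemmas~\ref{lem:sampler} and~\ref{lem:compare} give
$$\mathop{\bbE}_{T,j}|\Phi(x,T,j,o)-q(x,o)|\le\zeta+9m\zeta\le2.5\,K^{-4}.$$
By Markov's inequality and a union bound, all but a $7.5\,K^{-3}$ fraction of the pairs $(T,j)$ satisfy $|\Phi-q|\le\kappa$ for all three outcomes. The name $j$ occurs in $T$ for at most a $2D^H/n=2/D$ fraction of the pairs. Since $7.5\,K^{-3}+2/D\le\kappa^2$, it remains to show that $|W-\Phi|\le6\kappa$ whenever $j$ does not occur in $T$.

\textbf{Comparing $W$ with $\Phi$.} The real play is the unstopped play, cut off after round $R$. Here $R$ is independent of the unstopped play, and $\Pr[R=r]=\eta(1-\eta)^r$ for $r\ge0$. Consider three bad events.
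\begin{enumerate}
\item $R<3m$. This has probability at most $3m\eta=3\kappa$.
\item $R\ge H$. This has probability at most $1/(\eta H)=\kappa$.
\item The name $j$ is drawn for a decoy in one of the first $H$ updates, or as the agent of one of the rounds $1,\dots,H-1$. At most $3HD^H$ uniform names are involved, so this has probability at most $3H/D\le\kappa$.
\end{enumerate}
Suppose that none of them occurs. Then the final table contains the name $j$ exactly once, at depth $R+1\in[3m+1,H]$. The records on the path from that vertex to the root are $\sigma_0,\dots,\sigma_R$. So the reward $\rho$ of agent $j$ in the absorbing state equals $\varphi(\sigma_0,\dots,\sigma_{3m})$. It follows that $|\bbE\rho-\Phi|\le5\kappa$.

Finally, let $\tau$ be the number of steps from the state reached after round $0$ until absorption. Then $W=\bbE[\gamma^\tau\rho]$. Every step in a corridor leads to absorption with probability at least $\eta^2$, so $\bbE\tau\le\eta^{-2}=K^8$. Therefore
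$$|W-\bbE\rho|\le\bbE[1-\gamma^\tau]\le(1-\gamma)K^8\le\kappa,$$
and $|W-\Phi|\le6\kappa$, as required.
\end{proof}

\end{document}
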